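\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,dsfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\un}{\mathds{1}}
\newcommand{\usm}{\underline{\smash{\mu}}}
\newcommand{\df}{\coloneqq}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\sgc}{\sigma_{\mathrm c}}

\begin{document}

\title[Set-valued dual processes by time reversal]{Couplings of Brownian
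motions with set-valued dual processes: a proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaudon, Coulibaly-Pasquier and Miclo coupled a Brownian motion $X$ on a
Riemannian manifold with a domain $D$ moving by stochastic mean curvature
flow, in such a way that $X_t$ is uniform in $D_t$ given the past of $D$.
We give a short proof of the existence of their regular, synchronous, free
and mirror couplings. Time reversal shows that a stationary Brownian motion
can drive the flow while remaining independent of its past. This Brownian
motion never crosses the moving boundary, so it is enough to condition it to
start inside. No generator on the space of domains is used, and the
conjectural assumption on the skeleton made in the original proof is removed.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Pitman \cite{Pi} discovered that a real Brownian motion, reflected across its
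running maximum, becomes a Bessel process of dimension three. Rogers and
Pitman \cite{RP} explained this by a \textbf{Markov intertwining}, that is, an
identity $\bar P_t\Lambda=\Lambda P_t$ in which a Markov kernel $\Lambda$
links the semigroup of a \textbf{dual} process with that of a \textbf{primal}
one. In the theory of strong stationary times of Diaconis and Fill \cite{DF},
the dual process $D$ is typically set-valued, and $\Lambda(D_t,\cdot)$ is the
invariant law of the primal process $X$ conditioned on $D_t$. The identity is
used through a coupling in which $\Lambda(D_t,\cdot)$ is the law of $X_t$
given the past of $D$. When $D$ covers the state space, $X$ is then exactly
at equilibrium.

Duals of one-dimensional diffusions were built in \cite{FL,Mi17}. For Brownian
motion on a manifold, Coulibaly-Pasquier and Miclo \cite{CM} found the dual
to be a stochastic version of the mean curvature flow. The couplings are due
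to Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM}; see \cite{ACM2,CP} for
later developments. Their regular couplings come from a computation with
generators on the infinite-dimensional space of domains. Three singular
couplings are then reached by further approximations. Two of these rely on a
study of the motion of the skeleton and on an assumption about it, which is
conjectured always to hold \cite[Assumption 3.1, Conjecture 3.2]{ACM}. Our aim
is to obtain all these couplings from a single construction.

\medskip
We first fix the notation. Let $M$ be a complete connected Riemannian manifold
of dimension $d$, with distance $\rho$, volume $\mu$ and hypersurface measure
$\usm$. A \textbf{domain} is a compact $d$-dimensional submanifold $D$ with
non-empty $C^2$ boundary, and domains carry the $C^2$ topology. Write $\SU(D)$
for the uniform law on $D$ and $\rho^D$ for the signed distance to $\pa D$,
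positive inside.

A \textbf{foot} of $x\in M$ is a nearest point of $\pa D$. It is
\textbf{degenerate} if $x$ is a focal point of $\pa D$ along the corresponding
geodesic. When $x$ has a single foot $p^D(x)$ and this foot is non-degenerate,
$\rho^D$ is $C^2$ near $x$, and we set
\[
N^D(x)\df\n\rho^D(x),\qquad h^D(x)\df-\Delta\rho^D(x).
\]
On $\pa D$ these are the inward normal and the mean curvature. At all other
points both are set to $0$, and those of these points which lie in $D$ form
the \textbf{skeleton}. Its regular part $S(D)$ consists of the points with
exactly two feet, both non-degenerate. The remainder is its singular part
$\Sigma(D)$. At $x\in S(D)$ the two geodesics arrive with unit velocities
$N_1\neq N_2$ and make the same angle $\theta^D(x)$ with the hypersurface
$S(D)$, so that $2\sin\theta^D(x)=|N_1-N_2|$.

The domains will move according to
\begin{equation}\label{flow}
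d\pa D_t(y)=N^{D_t}(y)\Bigl(dZ_t+\tfrac12h^{D_t}(y)\,dt\Bigr),
\qquad y\in\pa D_t,
\end{equation}
where $Z$ is a continuous real process with $Z_0=0$. As in \cite{CM}, this is
understood in the Doss--Sussmann sense: once the normal shift by $Z$ is
undone, the boundary moves classically with normal speed $h/2$. (There is no
It\^o correction, because the shift acts along geodesics.) In terms of the
signed distance, it means that $t\mapsto D_t$ is continuous and that, in
tubular neighbourhoods of $\pa D_t$,
\begin{equation}\label{DS}
\pa_t\bigl(\rho^{D_t}(x)+Z_t\bigr)=-\tfrac12h^{D_t}\bigl(p^{D_t}(x)\bigr).
\end{equation}
Like \cite{ACM}, we take the well-posedness of this flow from
\cite[Section 4.1 and Theorem 22]{CM}: \emph{if $\pa D_0$ is of class
$C^{2+\alpha}$, $\alpha\in(0,1)$, and $Z$ is a Brownian motion, then
\eqref{flow} has a unique solution up to a positive lifetime, and it is
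adapted to the filtration $\SF^Z$ of $Z$.}

Fix such a $D_0$, a point $o\in M$ and $\e>0$. Let $\tau$ be any stopping time
of $Z$ such that the solution exists at all finite times $t\le\tau$ and
satisfies
\begin{equation}\label{tube}
\rho(o,\cdot)\le1/\e\ \text{ on }D_t,\qquad
\pa D_t\text{ has a tubular neighbourhood of radius }\e.
\end{equation}
The exit time $\tau_\e$ in \cite{ACM} is of this kind. We put $D_t\df D_\tau$
for $t>\tau$. From now on $D$ and $\tau$ are regarded as functionals of the
path $Z$, defined almost everywhere for the Wiener measure.

\begin{definition}[\cite{ACM}]
A Brownian motion $X$ in $M$ and the process $D$ are
\textbf{$\tau$-intertwined} if, for every bounded $\SF^D$-stopping time
$\tau'\le\tau$, the conditional law of $X_{\tau'}$ given $\SF^D_{\tau'}$ is
$\SU(D_{\tau'})$.
\end{definition}

In each coupling below, $D$ is the Markov dual process of \cite{CM}. This
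means that, for some real Brownian motion $\widetilde W$, it solves
\eqref{flow} up to $\tau$ with
\begin{equation}\label{dual}
dZ_t=d\widetilde W_t-\frac{\usm(\pa D_t)}{\mu(D_t)}\,dt .
\end{equation}

\begin{thm}[Regular couplings]\label{TA}
For each value $D$ of the flow, let $f^D\in C^2(D)$ and let
$\sgc^D(x):\RR^m\to T_xM$, $x\in D$, be linear maps. Assume that they are
Borel in $(x,D)$, that $\Delta f^D$ is bounded uniformly in $D$, and that
\[
f^D=0\ \text{ and }\ \n f^D=N^D\ \text{ on }\pa D,\qquad
\n f^D\otimes\n f^D+\sgc^D(\sgc^D)^*=\mathrm{Id}\ \text{ on }D.
\]
Then there exist a Brownian motion $(W,W^m)$ in $\RR\times\RR^m$ and
$\tau$-intertwined processes $X$ and $D$, with $X_0\sim\SU(D_0)$, which
satisfy up to $\tau$ the It\^o equations
\begin{equation}\label{eqA}
\left\{\begin{aligned}
dX_t&=\n f^{D_t}(X_t)\,dW_t+\sgc^{D_t}(X_t)\,dW^m_t,\\
d\pa D_t(y)&=N^{D_t}(y)\Bigl(dW_t+\bigl(\tfrac12h^{D_t}(y)
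+\Delta f^{D_t}(X_t)\bigr)dt\Bigr).
\end{aligned}\right.
\end{equation}
Moreover \eqref{dual} holds.
\end{thm}

The singular couplings involve two local times. Let $S_t^\delta$ be the union
of the geodesic segments normal to $S(D_t)$ which extend to a distance
$\delta$ on both sides of it. Set
\begin{equation}\label{LT}
L^\pa_t\df\lim_{\delta\searrow0}\frac1\delta\int_0^t
\un_{\{\rho^{D_s}(X_s)\le\delta\}}\,ds,\qquad
dL^S_t\df\lim_{\delta\searrow0}\frac1{2\delta}\un_{\{X_t\in S_t^\delta\}}\,dt .
\end{equation}
The second limit is a vague limit of measures on the relatively open set
$\{t\le\tau: X_t\notin\Sigma(D_t)\}$, and $dL^S$ is extended by zero outside
this set.

\begin{thm}[Synchronous, free and mirror couplings]\label{TB}
For every $\kappa\in[-1,1]$ there exist $\tau$-intertwined processes $X$ and
$D$, with $X_0\sim\SU(D_0)$, and a real Brownian motion $B$ independent of
$X$, such that up to $\tau$
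\begin{equation}\label{eqB}
\begin{split}
d\pa D_t(y)=N^{D_t}(y)\Bigl(&\kappa\,\langle N^{D_t}(X_t),dX_t\rangle
+\sqrt{1-\kappa^2}\,dB_t+\bigl(\tfrac12h^{D_t}(y)-\kappa\,h^{D_t}(X_t)\bigr)dt\\
&-2\kappa\sin\theta^{D_t}(X_t)\,dL^S_t-(1-\kappa)\,dL^\pa_t\Bigr).
\end{split}
\end{equation}
The local times appearing with a non-zero coefficient exist almost surely, and
every term has a finite integral over bounded intervals. Moreover
\eqref{dual} holds.
\end{thm}

Theorem \ref{TA} is Theorem 2.8 of \cite{ACM} under weaker hypotheses: no
differentiability in $D$ is required. The cases $\kappa=1,0,-1$ of
Theorem \ref{TB} are Theorems 3.5, 4.1 and 4.3 of \cite{ACM}, without
Assumption 3.1 of that paper. Under that assumption $X$ avoids the singular
skeleton, and \eqref{LT} reduces to the definition of $L^S$ given there. We do
not prove that the assumption holds, only that it is not needed. The
normalization of $L^\pa$ is forced by the constraint $X_t\in D_t$. As in
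\cite{ACM}, the solutions are weak solutions; we do not discuss uniqueness.

\medskip
The proof has three steps. In Section \ref{S2}, $X$ starts from the uniform
law on the \emph{whole} manifold, which may be taken compact, and $Z$ is
produced from $X$ by the prescribed equation. Read backward in time, this
equation has no drift. Hence $Z$ is a Brownian motion whose past is
independent of $X_t$. In Section \ref{S3} we check that
$\{X_0\in D_0\}=\{X_t\in D_t\}$, and conditioning on this event gives the
intertwining. In Section \ref{S4}, Tanaka's formula identifies the local
times. The construction needs one approximation, common to all the couplings,
and it involves only finite-dimensional processes. The law of
$(Z_{[0,t]},X_t)$ does not change along it, which is why measurability with
respect to the domain is enough. Section \ref{S5} treats the real line, and
two appendices prove the facts we need about distance functions.

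Several ideas are borrowed. The first step is an output theorem in the spirit
of Burke's, and O'Connell and Yor \cite{OY1,OY2} have shown how such theorems
yield Pitman's by conditioning. The closest precedent for our scheme is due to
Machida \cite[Section 3]{Ma}, who derives intertwining couplings in $\RR^n$
from reversibility and from the conservation of a duality function along
paths; the random mappings of Miclo \cite{Mi20} are related. The cancellation
of the drift is the forward--backward identity of Lyons and Zheng \cite{LZ},
and the use of a delay goes back to Carath\'eodory's method for ordinary
differential equations. The equations themselves come from \cite{ACM}. So do
the integration along normal geodesics and the use of Tanaka's formula on the
skeleton, both of which are redone here. What we add is the output theorem for
rough coefficients depending on the past of the output, and its application to
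the flow \eqref{flow}.

\section{Stationary couplings: an output theorem}\label{S2}

In this section $M$ is compact, $\pi\df\mu/\mu(M)$, and no domain is involved.
Let $\QQ$ be the Wiener measure on real paths $z$, with its usual filtration.
A \textbf{field} is a function $v(t,z,x)$ which is measurable for the product
of the predictable $\sigma$-field with the Borel $\sigma$-field of $M$. We
write it $v_t(x)$, and $v_t(X_t)$ stands for $v(t,Z,X_t)$. We put
$v_t\df v_0$ for $t<0$. A field is called \textbf{Lipschitz} if it is
Lipschitz in $(t,x)$ with a constant independent of $z$. Let
$\fm_T\df dt\otimes\QQ\otimes\pi$, with $t\in[0,T]$. The derivatives of
Lipschitz functions exist almost everywhere, and by (ii) below the choice of
versions is immaterial.

The notation $d\langle W,X\rangle_t=U_t\,dt$ means that
$d\langle W,k(X)\rangle_t=\langle U_t,\n k(X_t)\rangle\,dt$ for all smooth
$k$. The bracket of $W$ with an It\^o integral $\int\langle U',dX\rangle$ is
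then $\int\langle U,U'\rangle\,dt$.

\begin{thm}\label{TO}
Let $f$ be a bounded field, $1$-Lipschitz in $x$. On some filtered probability
space $(\Omega,(\SG_t),\PP_0)$ there are continuous adapted processes $X,W,Z$
with the following properties.
\begin{itemize}
\item[(i)] $X$ and $W$ are $(\SG_t)$-Brownian motions, in $M$ and $\RR$
respectively, and $d\langle W,X\rangle_t=\n f_t(X_t)\,dt$.
\item[(ii)] $Z$ is a Brownian motion in its own filtration. For every $t$,
$X_t$ has law $\pi$ and is independent of $Z_{[0,t]}$.
\item[(iii)] Put $A^f\df Z-W$, and for a Lipschitz field $u$ define $A^u$ by
\begin{equation}\label{Au}
u_t(X_t)=u_0(X_0)+\int_0^t\pa_su_s(X_s)\,ds
+\int_0^t\langle\n u_s(X_s),dX_s\rangle+\tfrac12A^u_t .
\end{equation}
Let $v=af+u$ with $a\in\RR$, and $A^v\df aA^f+A^u$. Assume that, as
distributions,
\[
\Delta v_t=b_t\,\mu+\nu_t,
\]
where $b$ is a field, $\nu_t$ is a signed measure, and
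$\mu(|b_t|)+|\nu_t|(M)$ is bounded by a constant. Then $A^v$ has finite
variation. If $E_t\subset M$ is such that $\un_{E_t}(x)$ is a field and
$|\nu_t|(E_t)=0$ for all $t$, then almost surely
\[
dA^v_t=b_t(X_t)\,dt\qquad\text{on }\{t: X_t\in E_t\}.
\]
\end{itemize}
\end{thm}

Thus $A^v$ plays the role of $\int\Delta v_t(X_t)\,dt$, and the theorem solves
$dZ_t=dW_t+\Delta f_t(X_t)\,dt$, although $f$ depends on the past of $Z$.

We regularize with a delay. Choose $\lambda\ge0$ with
$\mathrm{Ric}\ge-\lambda$, and let $R_n\df e^{-\lambda/n}e^{\Delta/n}$. The
gradient estimate $|\n e^{s\Delta}k|\le e^{\lambda s}e^{s\Delta}|\n k|$
\cite[Section 3.2]{BGL} shows that $R_n$ preserves $1$-Lipschitz functions.
Given a smooth probability density $\varphi$ supported in $[1,2]$, set
\[
v^n_t\df\int\varphi(s)\,R_nv_{t-s/n}\,ds .
\]
Through the heat kernel, this also applies to measures. The function $v^n$ is
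smooth in $(t,x)$, and $v^n_t$ depends only on the path $z$ up to time
$(t-1/n)^+$. The operation commutes with $\Delta$ and $\pa_t$, and
$|\n f^n|\le1$. For $b$, $f$, $u$ as in the theorem, the strong continuity of
the heat semigroup and of time translations gives
\begin{equation}\label{approx}
(b^n,\pa_tu^n)\to(b,\pa_tu)\ \text{ in }L^1(\fm_T),\qquad
(\n f^n,\n u^n)\to(\n f,\n u)\ \text{ in }L^2(\fm_T).
\end{equation}
In addition $u^n\to u$ uniformly for $t\le T$. The next lemma is the heart of
the paper.

\begin{lemma}\label{Lrev}
Let $X$ be a Brownian motion with initial law $\pi$, and let $B$ be an
independent real Brownian motion. With $f^n$ evaluated along $Z^n$, define
\begin{equation}\label{scheme}
\begin{split}
W^n_t&\df\int_0^t\langle\n f^n_r(X_r),dX_r\rangle
+\int_0^t\sqrt{1-|\n f^n_r(X_r)|^2}\,dB_r,\\
Z^n_t&\df W^n_t+\int_0^t\Delta f^n_r(X_r)\,dr .
\end{split}
\end{equation}
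Then $(X,W^n,Z^n)$ satisfies {\rm(i)}, with $f^n$ in place of $f$, and
{\rm(ii)}.
\end{lemma}

\begin{proof}
Because of the delay, \eqref{scheme} defines $Z^n$ explicitly on the
successive intervals $[k/n,(k+1)/n]$. Property (i) follows from L\'evy's
theorem.

Assume that (ii) holds up to time $s=k/n$, and let $t\in[s,s+1/n]$. Condition
on $Z^n_{[0,s]}$. Then $f^n$ is deterministic on $[s,t]$. By the induction
hypothesis and the Markov property, $X$ is still a stationary Brownian motion
on $[s,t]$, independent of the increments of $B$ there. For $r\in[0,t-s]$ put
\[
\hat X_r\df X_{t-r},\qquad \hat B_r\df B_t-B_{t-r},\qquad
\hat f_r\df f^n_{t-r}.
\]
By reversibility, $\hat X$ and $\hat B$ are independent Brownian motions.
It\^o's formula, applied first to $X$ and then to $\hat X$, gives
\begin{align*}
\int_{t-r}^t\langle\n f^n_q(X_q),dX_q\rangle
+\int_{t-r}^t\Delta f^n_q(X_q)\,dq
&=\bigl[f^n_q(X_q)\bigr]_{t-r}^t
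-\int_{t-r}^t\bigl(\pa_q-\tfrac12\Delta\bigr)f^n_q(X_q)\,dq\\
&=-\bigl[\hat f_q(\hat X_q)\bigr]_0^r
+\int_0^r\bigl(\pa_q+\tfrac12\Delta\bigr)\hat f_q(\hat X_q)\,dq\\
&=-\int_0^r\langle\n\hat f_q(\hat X_q),d\hat X_q\rangle .
\end{align*}
Given $X$, the integral with respect to $B$ is a Wiener integral, so it can be
reversed as well. Therefore
\[
Z^n_t-Z^n_{t-r}=-\int_0^r\langle\n\hat f_q(\hat X_q),d\hat X_q\rangle
+\int_0^r\sqrt{1-|\n\hat f_q(\hat X_q)|^2}\,d\hat B_q .
\]
The right-hand side is a martingale with bracket $r$ in the filtration of
$(\hat X,\hat B)$. It is thus a Brownian motion independent of
$\hat X_0=X_t$, which has law $\pi$. This proves (ii) up to time $s+1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TO}]
\emph{Passage to the limit.} Each of the three coordinates of $(X,W^n,Z^n)$
has a law independent of $n$, so these triples are tight. By Skorokhod's
theorem, a subsequence has copies $(X^n,W^n,Z^n)$ converging almost surely,
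locally uniformly, to some $(X,W,Z)$. Let $(\SG_t)$ be the filtration of the
limit. Property (ii) passes to the limit. Below, a field evaluated at $X^n$ is
always taken along $Z^n$.

We use a classical fact. If $\xi_n\to\xi$ almost surely in a Polish space and
all the $\xi_n$ have the same law, then $\Phi(\xi_n)\to\Phi(\xi)$ in
probability for every Borel map $\Phi$ into a separable metric space. Indeed,
by Lusin's theorem, $\Phi$ is continuous on a compact set of probability close
to $1$. Taking $\xi_n=Z^n$, we get for every field $\phi$ continuous in
$(t,x)$
\begin{equation}\label{C1}
\sup_{t\le T}|\phi_t(X^n_t)-\phi_t(X_t)|\to0\quad\text{in probability.}
\end{equation}
By (ii), we can also take $\xi_n=(t,Z^n_{\cdot\wedge t},X^n_t)$ under
$dt\otimes\PP_0$. Equality of the laws provides uniform integrability, so
\begin{equation}\label{C2}
c^n\to c\ \text{ in }L^1(\fm_T)\quad\Longrightarrow\quad
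\EE_0\int_0^T|c^n_t(X^n_t)-c_t(X_t)|\,dt\to0
\end{equation}
for any fields $c^n,c$.

For smooth $k$, let $K^n_t\df k(X^n_t)-\frac12\int_0^t\Delta k(X^n_s)\,ds$.
The processes
\[
K^n_t,\qquad W^n_t,\qquad (W^n_t)^2-t,\qquad
W^n_tK^n_t-\int_0^t\langle\n f^n_s,\n k\rangle(X^n_s)\,ds
\]
are martingales in the filtration of $(X^n,W^n,Z^n)$. By \eqref{approx} and
\eqref{C2} they converge in $L^1$ at each time. Testing against bounded
continuous functions of the past shows that their limits are
$(\SG_t)$-martingales. This is (i).

\smallskip
\emph{Approximation of $A^v$.} We claim that, locally uniformly in
probability,
\begin{equation}\label{C3}
\int_0^t\Delta v^n_s(X^n_s)\,ds\to A^v_t .
\end{equation}
For $v=f$ the left-hand side is $Z^n_t-W^n_t$, and the claim is clear. For a
Lipschitz field $u$, It\^o's formula gives
\begin{equation}\label{Ijn}
I^{j,n}_t\df\int_0^t\langle\n u^j_s(X^n_s),dX^n_s\rangle
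=\bigl[u^j_s(X^n_s)\bigr]_0^t
-\int_0^t\bigl(\pa_s+\tfrac12\Delta\bigr)u^j_s(X^n_s)\,ds .
\end{equation}
For fixed $j$, \eqref{C1} shows that
$I^{j,n}\to\int\langle\n u^j(X),dX\rangle$. By Doob's inequality and (ii),
\[
\EE_0\sup_{t\le T}|I^{j,n}_t-I^{n,n}_t|^2
\le4\|\n u^j-\n u^n\|^2_{L^2(\fm_T)},
\]
and the same estimate compares the integrals of $\n u^j$ and $\n u$ along $X$.
Hence $I^{n,n}\to\int\langle\n u(X),dX\rangle$. Now take $j=n$ in
\eqref{Ijn}. The terms containing $u^n$ and $\pa_su^n$ converge by \eqref{C1}
and \eqref{C2}. Comparison with \eqref{Au} gives \eqref{C3} for $u$, and the
claim follows by linearity.

\smallskip
\emph{Proof of {\rm(iii)}.} Since $\Delta v^n=b^n+\nu^n$, \eqref{C2} and
\eqref{C3} yield
\[
V^n_t\df\int_0^t\nu^n_s(X^n_s)\,ds\ \longrightarrow\
V_t\df A^v_t-\int_0^tb_s(X_s)\,ds .
\]
Let $\phi\ge0$ be a bounded field, continuous in $(t,x)$. Along a subsequence,
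$V^n\to V$ and $\phi(X^n)\to\phi(X)$ uniformly on $[0,T]$, almost surely. The
total variation with a continuous non-negative weight is lower semicontinuous
under such convergence. Using Fatou's lemma, (ii) and $|\nu^n|\le|\nu|^n$, we
obtain
\begin{equation}\label{Revuz}
\EE_0\int_0^T\phi_t(X_t)\,|dV_t|\le\lim_n\int\phi\,|\nu|^n\,d\fm_T
=\frac1{\mu(M)}\,\EE_0\int_0^T|\nu_t|(\phi_t)\,dt .
\end{equation}
For the equality, move the regularization onto $\phi$ by the symmetry of
$R_n$, and use dominated convergence.

Taking $\phi=1$ shows that $V$, and hence $A^v$, has finite variation. The two
ends of \eqref{Revuz} are then the integrals of $\phi$ against two finite
measures. Bounded continuous fields form a vector lattice which contains the
constants and generates the $\sigma$-field, so they are dense in $L^1$ of the
sum of these measures. Thus \eqref{Revuz} extends to all bounded fields
$\phi\ge0$. The choice $\phi_t=\un_{E_t}$ finishes the proof.
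\end{proof}

\section{Intertwined dual processes: existence by conditioning}\label{S3}

We may assume that $M$ is compact. Indeed, by \eqref{tube} the domains and
their tubes stay in a fixed ball. A neighbourhood of this ball embeds
isometrically in a compact connected manifold, obtained by doubling. This
changes neither the flow nor the distance to the boundary inside $D_t$. The
process $X$ constructed below stays in $D_t$ up to $\tau$, so until then it is
a Brownian motion of the original manifold. After $\tau$, all Brownian motions
in Theorems \ref{TA} and \ref{TB} are continued with fresh independent noise.

Write $\rho_t,N_t,h_t,p_t$ for $\rho^{D_t},N^{D_t},h^{D_t},p^{D_t}$, let
$D'_t$ be the closure of $M\setminus D_t$, and set
\[
g_t(x)\df\rho_t(x)+Z_{t\wedge\tau}.
\]
By Lemma \ref{LB}, $g$ is a Lipschitz field. Lemma \ref{Llap}, applied to
$D_t$ and to $D'_t$, gives
\begin{equation}\label{Dg}
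\Delta g_t=-h_t\,\mu-\nu^{D_t}+\nu^{D'_t}.
\end{equation}
Here $\nu^{D_t}$ and $\nu^{D'_t}$ are carried by $S(D_t)$ and $S(D'_t)$, and
the three terms have uniformly bounded mass.

\begin{prop}\label{PC}
Let $f$ be a bounded field, $1$-Lipschitz in $x$, such that $f_t=\rho_t$
outside $D_t$ and $\Delta f_t$ is a measure of uniformly bounded mass. Let
$(X,W,Z)$ be given by Theorem \ref{TO}, and put
\[
\PP\df\PP_0(\,\cdot\mid X_0\in D_0).
\]
Under $\PP$, property {\rm(i)} still holds, $X_0\sim\SU(D_0)$, and
$X_t\in D_t$ for all $t\le\tau$. Moreover $X$ and $D$ are $\tau$-intertwined,
and \eqref{dual} holds.
\end{prop}

\begin{proof}
We first work under $\PP_0$ and show that $X$ does not cross the boundary. For
$t\le\tau$ let $Y_t\df\rho_t(X_t)=g_t(X_t)-Z_t$. By \eqref{Au},
\begin{equation}\label{dY}
dY_t=\bigl(\langle N_t(X_t),dX_t\rangle-dW_t\bigr)+\pa_tg_t(X_t)\,dt
+\tfrac12\,dA^g_t-dA^f_t .
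\end{equation}
By (iii), $A^g$ and $A^f$ have finite variation. So $Y$ is a semimartingale,
and by (i)
\begin{equation}\label{bY}
d\langle Y\rangle_t=2\bigl(1-\langle N_t,\n f_t\rangle(X_t)\bigr)\,dt .
\end{equation}

Let $\eta$ be as in \eqref{hLip}, and consider a time interval on which
$-\eta<Y<0$. There $\n f_t(X_t)=N_t(X_t)$, so the martingale part of $Y$ is
constant. Outside $D_t$ we have $\Delta(f_t-g_t)=0$, so (iii) gives
$dA^f=dA^g$ on this interval. By \eqref{Dg} and (iii), we also have
$dA^g_t=-h_t(X_t)\,dt$ there. With \eqref{DS}, equation \eqref{dY} becomes
\[
dY_t=\tfrac12\bigl(h_t(X_t)-h_t(p_t(X_t))\bigr)\,dt .
\]
Hence $|\dot Y|\le C|Y|$ by \eqref{hLip}. By Gronwall's lemma, $Y$ cannot tend
to $0$ at either end of a bounded interval of this kind. The set
$\{t\le\tau:Y_t<0\}$ is therefore both open and closed, and almost surely
\begin{equation}\label{inv}
\un_{D_t}(X_t)=\un_{D_0}(X_0)\qquad\text{for all }t\le\tau.
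\end{equation}

Let $\tau'\le\tau$ be a bounded $\SF^Z$-stopping time. Under $\PP_0$,
$X_{\tau'}$ has law $\pi$ and is independent of $\SF^Z_{\tau'}$. This follows
from (ii) for stopping times with finitely many values, and then in general by
approximation from above. For $H$ bounded and $\SF^Z_{\tau'}$-measurable and
$k$ continuous, \eqref{inv} thus gives
\[
\EE[H\,k(X_{\tau'})]
=\frac{\EE_0\bigl[H\,k(X_{\tau'})\un_{D_{\tau'}}(X_{\tau'})\bigr]}{\pi(D_0)}
=\EE_0\Bigl[H\,\frac{\mu(D_{\tau'})}{\mu(D_0)}\,\SU(D_{\tau'})(k)\Bigr].
\]
The case $k=1$ shows that $\PP$ has density $\mu(D_{\tau'})/\mu(D_0)$ on
$\SF^Z_{\tau'}$. The right-hand side is therefore
$\EE[H\,\SU(D_{\tau'})(k)]$. Since $\SF^D\subset\SF^Z$, this is the
intertwining.

By Lemma \ref{LB}, $d\mu(D_t)=-\usm(\pa D_t)\,dZ_t$, so Girsanov's theorem in
the filtration $\SF^Z$ gives \eqref{dual}. In other words, $D$ is the Doob
transform of the Markov process \eqref{flow} by the volume. Finally, (i) is
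preserved because the conditioning event belongs to $\SG_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Let $f_t\df f^{D_t}$ on $D_t$ and $f_t\df\rho_t$ outside. This field is
bounded and $1$-Lipschitz in $x$. The two pieces agree to first order on
$\pa D_t$, so Green's formula and Lemma \ref{Llap} give
\[
\Delta f_t=\bigl(\un_{D_t}\Delta f^{D_t}-\un_{D'_t}h_t\bigr)\mu+\nu^{D'_t}.
\]
Apply Proposition \ref{PC}, and then (iii) with $E_t=D_t$. Under $\PP$ we get
$dZ_t=dW_t+\Delta f^{D_t}(X_t)\,dt$ up to $\tau$, which is the second equation
in \eqref{eqA}.

It remains to construct $W^m$. Write $\sigma\df\sgc^{D_t}(X_t)$ and let
$\sigma^+$ be its pseudo-inverse. By (i), the differential
$d\xi_t\df dX_t-\n f_t(X_t)\,dW_t$ is orthogonal to $W$, and its covariance is
$(\mathrm{Id}-\n f_t\otimes\n f_t)\,dt=\sigma\sigma^*dt$. With an independent
Brownian motion $B'$ in $\RR^m$, set
\[
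dW^m_t\df\sigma^+d\xi_t+(\mathrm{Id}-\sigma^+\sigma)\,dB'_t .
\]
By L\'evy's theorem $(W,W^m)$ is a Brownian motion. Also
$\sigma\,dW^m_t=\sigma\sigma^+d\xi_t=d\xi_t$, which is the first equation in
\eqref{eqA}.
\end{proof}

\section{Intertwined dual processes: local times on the boundary and on the
skeleton}\label{S4}

\begin{proof}[Proof of Theorem \ref{TB}]
Take
\[
f_t\df\min(\rho_t,\kappa\rho_t)=\rho_t-(1-\kappa)\rho_t\un_{D_t}.
\]
By Lemma \ref{Llap}, Proposition \ref{PC} applies. We work under $\PP$ and up
to $\tau$, so that $Y_t=\rho_t(X_t)\ge0$. It remains to compute $Z=W+A^f$.

\smallskip
\emph{The martingale part.} By (ii), for almost every $t$ the point $X_t$ lies
neither on the boundary nor on the skeleton of $D_t$. At such times
$\n f_t(X_t)=\kappa N_t(X_t)$ and $|N_t(X_t)|=1$. By (i), the martingale
$W-\kappa\int\langle N(X),dX\rangle$ has bracket $(1-\kappa^2)t$ and is
orthogonal to $X$. Hence
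\begin{equation}\label{W}
dW_t=\kappa\,\langle N_t(X_t),dX_t\rangle+\sqrt{1-\kappa^2}\,dB_t ,
\end{equation}
where $B$ is a Brownian motion orthogonal to $X$ (any independent one if
$|\kappa|=1$). The pair $(X,B)$ is a Brownian motion in $M\times\RR$, so $B$
is independent of $X$.

\smallskip
\emph{The interior.} Apply (iii) to $f-\kappa g$, whose Laplacian vanishes in
the interior of $D_t$. Apply it also to $g$, using \eqref{Dg} and
$E_t=D_t\setminus S(D_t)$. This gives
\begin{equation}\label{int}
dA^f_t=\kappa\,dA^g_t\ \text{ on }\{Y_t>0\},\qquad
dA^g_t=-h_t(X_t)\,dt\ \text{ on }\{X_t\notin S(D_t)\}.
\end{equation}
The second identity covers the times at which $X_t\in\Sigma(D_t)$. This is why
no assumption on the singular skeleton is needed.

\smallskip
\emph{The boundary.} For a non-negative continuous semimartingale, Tanaka's
formula and the approximation of local time \cite[Chapter VI, \S1]{RY} give
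\[
\int_0^t\un_{\{Y_s=0\}}\,dY_s
=\lim_{\delta\searrow0}\frac1{2\delta}\int_0^t
\un_{\{Y_s\le\delta\}}\,d\langle Y\rangle_s .
\]
By \eqref{bY}, $d\langle Y\rangle_t=2(1-\kappa)\,dt$. The set $\{t:Y_t=0\}$ is
Lebesgue-negligible, so by \eqref{int} the only term of \eqref{dY} which can
charge it is $-dA^f$. Therefore $L^\pa$ exists when $\kappa<1$, and
\begin{equation}\label{bdry}
\un_{\{Y_t=0\}}\,dA^f_t=-(1-\kappa)\,dL^\pa_t ,
\end{equation}
the right-hand side being $0$ when $\kappa=1$.

\smallskip
\emph{The skeleton.} We show that $L^S$ exists and that
\begin{equation}\label{skel}
\un_{\{X_t\in S(D_t)\}}\,dA^g_t=-2\sin\theta^{D_t}(X_t)\,dL^S_t .
\end{equation}
Near a time at which $X_t$ is off the skeleton, the measures approximating
$dL^S$ vanish for small $\delta$, by Lemma \ref{Lsheet} and \eqref{tube}. The
pairs $(x,D)$ with $x\in S(D)$ are covered by countably many of the open sets
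$\cO$ of Lemma \ref{Lsheet}. So it is enough to argue between a rational time
and the next exit time of $(X_t,D_t)$ from one such $\cO$.

On this interval $g=\min(g^1,g^2)=\frac12(g^1+g^2)-\frac12|w|$, where
$g^i_t\df\rho^{i,D_t}+Z_t$ and $w\df g^1-g^2$. The $g^i$ are adapted, and they
are $C^1$ in $t$ and $C^2$ in $x$ by Lemmas \ref{Lsheet} and \ref{LB}. By
It\^o's formula, $\zeta_t\df w_t(X_t)$ is a semimartingale with absolutely
continuous drift and bracket $\int a_t^2\,dt$. Here
$a_t\df|\n w_t(X_t)|$ is continuous and positive. Apply Tanaka's formula to
$|\zeta|$ and compare the result with \eqref{Au}. We find
\[
dA^g_t=-h_t(X_t)\,dt-d\ell_t,\qquad
\ell_t\df\lim_{\delta\searrow0}\frac1{2\delta}\int^t
\un_{\{|\zeta_s|\le\delta\}}\,a_s^2\,ds ,
\]
where $\ell$ is the local time of $\zeta$ at $0$.

Near $X_t$, the skeleton is the regular level set $\{w_t=0\}$. For small
$\delta$, the condition $X_t\in S^\delta_t$ thus says that $X_t$ is within
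distance $\delta$ of this level set. By Taylor's formula, for any $\gamma>0$
and for $\delta$ small enough, uniformly on compact subintervals,
\[
|\zeta_t|\le(1-\gamma)a_t\delta\ \Longrightarrow\ X_t\in S_t^\delta
\ \Longrightarrow\ |\zeta_t|\le(1+\gamma)a_t\delta .
\]
Cut the interval into pieces on which $a$ is nearly constant. It follows that
the limit defining $dL^S_t$ exists and equals $d\ell_t/a_t$. The measure
$d\ell$ is carried by $\{X_t\in S(D_t)\}$, where
$a_t=|N_1-N_2|=2\sin\theta^{D_t}(X_t)$. This proves \eqref{skel}.

\smallskip
Together, \eqref{int}, \eqref{bdry} and \eqref{skel} give
\[
dA^f_t=-\kappa\,h_t(X_t)\,dt-2\kappa\sin\theta^{D_t}(X_t)\,dL^S_t
-(1-\kappa)\,dL^\pa_t .
\]
The three terms are restrictions of the locally finite measure $dA^f$ to
disjoint sets of times, so each is locally finite. Adding \eqref{W} and
substituting in \eqref{flow}, we obtain \eqref{eqB}.
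\end{proof}

\section{An example: the real line}\label{S5}

Let $M=\RR$ and $D_0=[-R_0,R_0]$. Then $D_t=[-R_t,R_t]$ with $R=R_0-Z$, and
\eqref{dual} says that $R$ is a Bessel process of dimension three. The
skeleton is $\{0\}$, with $\theta=\pi/2$, and \eqref{eqB} reads
\[
dR_t=\kappa\,\mathrm{sign}(X_t)\,dX_t-\sqrt{1-\kappa^2}\,dB_t
+2\kappa\,dL^S_t+(1-\kappa)\,dL^\pa_t .
\]
For $\kappa=1$ we get $R_t=R_0-|X_0|+|X_t|+L^S_t$, as in
\cite[Section 5.1]{ACM}. In the limit $R_0\to0$, L\'evy's theorem on
$(|X|,L^S)$ turns this into Pitman's theorem.

\appendix

\section{The distance to the boundary of a domain}\label{SA}

Let $M$ be compact, and let $D$ be a domain whose boundary has a tubular
neighbourhood of radius $\e$. The constants $C$ and $\eta$ depend only on $M$
and $\e$.

Put $F(r,y)\df\exp_y(rN^D(y))$ for $(r,y)\in\RR\times\pa D$, and let $J(r,y)$
be the Jacobian determinant of $F$, with $J(0,y)=1$. Both $F$ and $\pa_rF$ are
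$C^1$, and Gauss's lemma reads $\langle dF,\pa_rF\rangle=dr$. A foot $y$ of
$x$ is degenerate when $J(\rho^D(x),y)=0$. If $(\varrho,p)$ is a local $C^1$
inverse of $F$, we call $\varrho$ a \textbf{sheet}. It satisfies
$\n\varrho=\pa_rF$, so it is $C^2$, and $\Delta\varrho=\pa_rJ/J$.

There is no focal point within distance $\e$ on either side of $\pa D$, so the
second fundamental form is bounded by $C$. By the Jacobi equation, $J$,
$\pa_rJ$ and $\pa_r^2J$ are bounded by $C$ for $|r|\le\mathrm{diam}\,M$. In
particular $J\ge1/2$ for $|r|\le\eta$, for some $\eta\in(0,\e)$. Computing the
volume of the tube gives $\usm(\pa D)\le C$. Since $h^D\circ F=-\pa_rJ/J$ in
the tube, we also get
\begin{equation}\label{hLip}
|h^D(x)|\le C,\qquad|h^D(x)-h^D(p^D(x))|\le C|\rho^D(x)|
\qquad\text{if }|\rho^D(x)|\le\eta .
\end{equation}

\begin{lemma}\label{Lsheet}
Let $x_0$ be an interior point of a domain $D^0$ having one or two feet $y_i$,
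all non-degenerate. Let $U_i$ be small disjoint closed balls centred at the
$y_i$, and put $\rho^{i,D}(x)\df\rho(x,\pa D\cap U_i)$. On some neighbourhood
$\cO$ of $(x_0,D^0)$, we have $\rho^D=\min_i\rho^{i,D}$. There each
$\rho^{i,D}$ is a sheet, continuous in $(x,D)$ together with its first two
derivatives in $x$.

With one foot, $\cO$ does not meet the skeletons. With two feet,
$\n\rho^{1,D}\ne\n\rho^{2,D}$ on $\cO$, and in $\cO$ the skeleton is regular
and equals $\{\rho^{1,D}=\rho^{2,D}\}$.
\end{lemma}

\begin{proof}
Let $(x,D)\to(x_0,D^0)$. By compactness, the feet of $x$ accumulate only at
the $y_i$. Likewise, the shortest geodesics from $\pa D\cap U_i$ to $x$
converge to the one from $y_i$ to $x_0$. They therefore start in the interior
of $U_i$, along the inward normal. So they correspond to solutions of
$F(r,y)=x$ close to $(\rho^{D^0}(x_0),y_i)$. The maps $F$ and $\pa_rF$ depend
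continuously on $D$ in the $C^1$ topology. By the inverse function theorem,
this solution is unique and non-degenerate, and it has the stated regularity.
Finally, geodesics of the same length from distinct feet reach $x_0$ with
distinct velocities.
\end{proof}

The sets and functions defined in Section \ref{S1} are consequently Borel in
$(x,D)$. For smoother boundaries, the next lemma is contained in the results
of \cite{MM,MMU}; compare also \cite[Appendix A]{ACM}.

\begin{lemma}\label{Llap}
The skeleton is $\mu$-negligible, and as distributions on $M$,
\[
\Delta(\rho^D\un_D)=\usm|_{\pa D}-h^D\un_D\,\mu-\nu^D ,
\]
where $\nu^D$ is a non-negative measure carried by $S(D)$. Each of the three
terms has total mass at most $C$.
\end{lemma}

\begin{proof}
Let $c(y)$ be the largest $r$ such that $\rho^D(F(r,y))=r$, and let
$\Phi(y)\df F(c(y),y)$. Before its cut point, a normal geodesic is the only
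minimizing one and has no focal point. By Lemma \ref{Lsheet}, the cut point
$\Phi(y)$ belongs to the skeleton. Thus $F$ is a diffeomorphism from
$\{0<r<c(y)\}$ onto the interior of $D$ minus the skeleton. The skeleton is
the image under $F$ of the graph of the Borel function $c$, so it is
negligible.

For smooth $k$, integrate by parts in $r$, using $\pa_rJ=-(h^D\circ F)J$:
\begin{align*}
-\int_D\langle\n k,\n\rho^D\rangle\,d\mu
&=-\int_{\pa D}\int_0^{c(y)}\pa_r(k\circ F)\,J\,dr\,\usm(dy)\\
&=\int_{\pa D}k\,d\usm-\int_Dk\,h^D\,d\mu
-\int_{\pa D}k(\Phi(y))\,J(c(y),y)\,\usm(dy).
\end{align*}
This is the formula, with $\nu^D$ the image of $J(c(y),y)\,\usm(dy)$ under
$\Phi$. The bounds on the masses follow from those on $J$, $\pa_rJ$ and
$\usm(\pa D)$.

It remains to show that the points $y$ with $J(c(y),y)\neq0$ and
$x\df\Phi(y)\in\Sigma(D)$ form a $\usm$-negligible set. Choose countably many
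local inverses $(\varrho_j,p_j)$ of $F$ whose ranges cover $\{J\neq0\}$. For
such a $y$ there is a $j$ with $y=p_j(x)$ and $\varrho_j(x)=\rho^D(x)$. Since
$x\in\Sigma(D)$, it has either three non-degenerate feet or a degenerate one.

In the first case, $x$ lies in a set
$\{\varrho_j=\varrho_{j'}=\varrho_{j''}\}$, at a point where the three
gradients are distinct. Three distinct unit vectors are affinely independent,
so these points form a submanifold of dimension $d-2$. Its image under $p_j$
is negligible in $\pa D$.

In the second case, let $y'$ be a degenerate foot. Then $(\rho^D(x),y')$
belongs to
\[
\Gamma_j\df\{\varrho_j\circ F=r,\ \ (\n\varrho_j)\circ F\neq\pa_rF\}
\subset\RR\times\pa D .
\]
This set is a $C^1$ hypersurface, because on it
$\pa_r(r-\varrho_j\circ F)=1-\langle\n\varrho_j,\pa_rF\rangle>0$. By Gauss's
lemma, a vector in the kernel of $dF$ is annihilated by $dr$, so it is tangent
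to $\Gamma_j$. Hence $y$ is a critical value of $p_j\circ F:\Gamma_j\to\pa D$.
This is a $C^1$ map between manifolds of the same dimension, and its critical
values are negligible by Sard's theorem.
\end{proof}

\section{Moving domains}\label{SB}

We keep the notation of Section \ref{S3}.

\begin{lemma}\label{LB}
The field $g$ is Lipschitz. Up to $\tau$, the functions
$g^i_t(x)=\rho^{i,D_t}(x)+Z_t$ have a time derivative which is continuous on
$\{(t,x):(x,D_t)\in\cO\}$. When $Z$ is a Brownian motion,
$d\mu(D_t)=-\usm(\pa D_t)\,dZ_t$ up to $\tau$.
\end{lemma}

\begin{proof}
Clearly $g$ is $1$-Lipschitz in $x$. Let $s,t\le\tau$ be close to each other.
If $x$ is within distance $\eta/2$ of $\pa D_s$ or $\pa D_t$, then
$|g_t(x)-g_s(x)|\le C|t-s|$ by \eqref{DS} and \eqref{hLip}. Otherwise $x$ is
on the same side of both boundaries, say inside. Let $y$ be a foot of $x$ at
time $s$. Then $\rho_s(x)=\rho(x,y)+\rho_s(y)$ and
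$\rho_t(x)\le\rho(x,y)+\rho_t(y)$, so
\[
g_t(x)-g_s(x)\le g_t(y)-g_s(y)\le C|t-s| .
\]
Exchanging $s$ and $t$ gives the Lipschitz bound. The exterior case is the
same with opposite signs.

For $g^i$, let $q_s$ be the point at a small fixed distance from $\pa D_s$ on
the shortest geodesic from $\pa D_s\cap U_i$ to $x$. For $t$ close to $s$, the
foot of $q_s$ on $\pa D_t$ lies in $U_i$. The same triangle inequality gives
\[
g_t(q_t)-g_s(q_t)\le g^i_t(x)-g^i_s(x)\le g_t(q_s)-g_s(q_s).
\]
Dividing by $t-s$, we obtain $\pa_sg^i_s(x)=-\frac12h_s(p_s(q_s))$, which is
continuous.

Finally $\mu(D_t)=G(t,Z_t)$, where $G(t,r)\df\mu\{g_t\ge r\}$ is adapted. For
$|r-Z_t|<\eta$ it is $C^1$ in $t$ and $C^2$ in $r$, with
\[
\pa_rG=-\int_{\pa D_t}J(r-Z_t,y)\,\usm(dy),\qquad
\pa_tG=\int_{\{g_t=r\}}\pa_tg_t\,d\usm .
\]
At $r=Z_t$ we get $\pa_rG=-\usm(\pa D_t)$ and
$\frac12\pa_r^2G=\frac12\int_{\pa D_t}h_t\,d\usm=-\pa_tG$. It\^o's formula
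concludes the proof.
\end{proof}

\end{document}
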